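\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\suc}{{\rm succ}}
\newcommand{\mrot}{{\rm root}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Dl}{({\rm D}\ell)}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
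\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bV}{{\bf V}}
\newcommand{\name}[1]{\dot{#1}}

\begin{document}

\title{No product stands without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Jensen's diamond holds if and only if there are $\aleph_1$
forcing notions, each adding a new $\omega_1$--sequence of ordinals, whose
full support product preserves $\omega_2$. For an arbitrary uncountable
cardinal $\lambda$, some forcing notion adding a new $\lambda$--sequence has
a $\lambda^+$--preserving $\lambda$th power exactly when $\lambda$ is regular
and Shelah's principle $\Dl_\lambda$ holds. We also determine which
$\lambda$--support products of the tree forcings $\bbQ^{2,\bar E}$ and
$\bbQ^{3,\bar E}$ preserve $\lambda^+$ when $\lambda^{<\lambda}=\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Countable supports have two uses in the set theory of the reals. They let us
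iterate proper forcing notions, and they let us put forcing notions such as
Sacks forcing side by side, with a large continuum as a result. For an
uncountable $\lambda$ one would like to have both constructions with supports
of size $\lambda$, and the first requirement is that $\lambda^+$ survives.
Most theorems of this kind assume that $\diamondsuit_\lambda$ holds or that
$\lambda$ is strongly inaccessible. These assumptions have a common
weakening.

\begin{definition}
[Shelah; see {\cite[\S 3]{Sh:460}}]
\label{Dldef}
Let $\lambda$ be a regular uncountable cardinal. The principle $\Dl_\lambda$
says that there are sets $\cP_\alpha\subseteq{}^\alpha 2$ (for
$\alpha<\lambda$), each of size ${<}\lambda$, such that for every
$z\in{}^\lambda 2$ the set $\{\alpha<\lambda: z\rest\alpha\in\cP_\alpha\}$ is
stationary.
\end{definition}

This principle implies $\lambda^{<\lambda}=\lambda$. By a theorem of Kunen it
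is equivalent to $\diamondsuit_\lambda$ when $\lambda$ is a successor
cardinal (see \cite[Chapter II]{Ku80}). Often it follows from cardinal
arithmetic.

\begin{theorem}
[Shelah {\cite[\S 3]{Sh:460}}, \cite{Sh:922}]
\label{shelah}
If $\lambda^{<\lambda}=\lambda$, and either $\lambda>\beth_\omega$ or
$\lambda$ is a successor cardinal above $\aleph_1$, then $\Dl_\lambda$ holds.
\end{theorem}

At $\omega_1$ this is not so: Jensen proved that CH is consistent with the
failure of $\diamondsuit$ (see \cite{DJ74}).

Baumgartner \cite[Theorem 6.7]{Ba76} used $\diamondsuit_\lambda$ to show that
$\lambda$--support products of $\lambda$--Silver forcing preserve
$\lambda^+$. Kanamori \cite{Ka80} did the same for iterations and products of
$\lambda$--Sacks forcing. Ros{\l}anowski and Shelah \cite{RoSh:655, RoSh:888,
RoSh:1001} developed general iteration theorems in which the diamond is a
parameter of the notion of properness. The last of these covers the tree
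forcings $\bbQ^{2,\bar E}$ and $\bbQ^{3,\bar E}$ recalled in Definition
\ref{trees} below.

Do the diamonds belong to these theorems, or only to their proofs? For
iterations of Sacks forcing the question goes back to Kanamori, and it was
answered recently.

\begin{theorem}
[Mildenberger and Shelah \cite{MdSh:1259}]
\label{MS}
If $\lambda^{<\lambda}=\lambda$ is uncountable, then all $\lambda$--support
iterations of $\lambda$--Sacks forcing preserve $\lambda^+$.
\end{theorem}

The idea is that the first iterand supplies the missing diamond, and the rest
of the iteration takes place in the extension. This does not apply to a
product, whose conditions all lie in the ground model. We show that for
products the diamond cannot be removed, and that no other choice of factors
helps.

\begin{theorem}
\label{main}
For every uncountable cardinal $\lambda$ the following are equivalent.
\begin{enumerate}
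\item[(a)] $\lambda$ is regular and $\Dl_\lambda$ holds.
\item[(b)] There is a forcing notion $\bbQ$ which adds a new
  $\lambda$--sequence of ordinals and whose full support power $\bbQ^\lambda$
  preserves $\lambda^+$.
\end{enumerate}
If $\lambda$ is a successor cardinal, then they are also equivalent to
\begin{enumerate}
\item[(c)] There are forcing notions $\bbQ_i$ (for $i<\lambda$), each adding
  a new $\lambda$--sequence of ordinals, whose full support product preserves
  $\lambda^+$.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the size, the completeness or the definability
of the factors, or about cardinal arithmetic. For $\lambda=\omega_1$ the
theorem characterizes Jensen's $\diamondsuit$ by the preservation of a
cardinal. When the arithmetic is right and only the diamond is missing, much
more than $\lambda^+$ may be lost.

\begin{theorem}
\label{collapse}
Assume that $\lambda^{<\lambda}=\lambda$ is uncountable and $\Dl_\lambda$
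fails. Let each $\bbQ_i$ (for $i<\lambda$) add a new $\lambda$--sequence of
ordinals. If $\lambda$ is a limit cardinal, assume also that they add no
shorter ones. Then the full support product $\prod_{i<\lambda}\bbQ_i$
collapses $2^\lambda$ to $\lambda$.
\end{theorem}

For the tree forcings we get a complete classification. It also shows that
$\lambda$ factors are needed in Theorem \ref{collapse}.

\begin{theorem}
\label{classification}
Assume that $\lambda^{<\lambda}=\lambda$ is uncountable. Let $\bbP$ be a
$\lambda$--support product of tree forcings of types $2$ and $3$ (see
Definition \ref{trees}). Then $\bbP$ is $\lambda$--proper if
\begin{enumerate}
\item[(i)] $\Dl_\lambda$ holds, or
\item[(ii)] there are fewer than $\lambda$ factors and all are of type $2$.
\end{enumerate}
In every other case $\bbP$ collapses $2^\lambda$ to $\lambda$.
\end{theorem}

Thus in Jensen's model all countable powers and all $\omega_1$--support
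iterations of $\omega_1$--Sacks forcing preserve $\omega_2$, while its
$\omega_1$th power is a L\'evy collapse (Corollary \ref{levy}). In the same
model a single forcing $\bbQ^{3,\bar E}$ collapses $\omega_2$, so the diamond
is also needed for the preservation of $\lambda^+$ in \cite{RoSh:1001}
(Remark \ref{source}).

The collapsing argument is modelled on the proof of the weak diamond by
Devlin and Shelah \cite{DvSh:65}. There a sequence is arranged so that each
of its initial segments, on a club, determines the next block. Under CH this
is impossible. We observe that the failure of $\Dl_\lambda$ still lets an
initial segment determine {\em where the next block ends}, and that a product
can store the contents of the block. The $\omega$--step construction used for
this resembles the comparison of the two dominating numbers in Cummings and
Shelah \cite{CuSh:541}. Bernstein colorings of nodes of a tree were used in
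\cite{MdSh:1259} to name a diamond. Case (i) of Theorem \ref{classification}
is the fusion argument of Baumgartner and Kanamori, combined with the root
preserving extensions of \cite{RoSh:1001}; we include it for completeness.
That $\Dl_\lambda$ suffices in Kanamori's iteration theorem was shown in
\cite{MdSh:1191}.

We do not prove a new iteration theorem. Also, by Theorem \ref{shelah}, the
part of Theorem \ref{main} which goes beyond cardinal arithmetic concerns
only $\omega_1$ and possibly weakly inaccessible cardinals below
$\beth_\omega$. We do not decide whether $\Dl_\lambda$ can fail at a weakly
inaccessible $\lambda=\lambda^{<\lambda}$.
\medskip

\noindent {\bf Notation and Terminology.}\qquad As in \cite{RoSh:1001},
$p\leq q$ means that $q$ is the stronger condition.
\begin{enumerate}
\item Every forcing notion has a weakest condition. We say that $\bbP$ {\em
  adds\/} an object, or {\em preserves\/} a cardinal, if every condition
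  forces this. It {\em collapses $\mu$ to $\theta$\/} if it adds a function
  from $\theta$ onto $\mu$. An object is {\em new\/} if it is not in the
  ground model $\bV$. Cardinals such as $\lambda^+$ and $2^\lambda$, and sets
  such as ${}^\lambda 2$, are always computed in $\bV$.
\item The symbols $\prod_{i\in I}\bbQ_i$ and $\bbQ^\lambda$ denote products
  with full support. The {\em $\lambda$--support product\/} consists of the
  conditions which are nontrivial on at most $\lambda$ coordinates. It adds a
  generic filter for the full support product of any $\lambda$ of its
  factors.
\item Let $\lambda^{<\lambda}=\lambda$. A forcing notion $\bbP$ is {\em
  $\lambda$--proper\/} if the following holds for large regular $\chi$.
  Suppose that $N\prec(\cH(\chi),\in)$ has size $\lambda$, that
  ${}^{<\lambda}N\subseteq N$, and that $N$ contains $\bbP$ and a suitable
  parameter. Then every $p\in\bbP\cap N$ has an extension above which
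  $\cI\cap N$ is predense for each open dense set $\cI\in N$. Such a $\bbP$
  preserves $\lambda^+$ (see \cite[Theorem 1.2]{RoSh:1001}).
\item The length of a sequence $t$ is $\lh(t)$, and $s\vtl t$ means that $s$
  is a proper initial segment of $t$. For a tree
  $T\subseteq{}^{<\lambda}\lambda$ and $t\in T$ we put
  $\suc_T(t)=\{\alpha:t\conc\langle\alpha\rangle\in T\}$, and $(T)_t$ is the
  set of nodes of $T$ comparable with $t$. The node $t$ {\em splits\/} in $T$
  if $|\suc_T(t)|>1$. A {\em branch\/} of $T$ is a member of
  ${}^\lambda\lambda$ with all proper initial segments in $T$.
\end{enumerate}

\section{Preliminaries}

\subsection{Products of arbitrary forcing notions}
A {\em wide box\/} in ${}^IX$ is a set $\prod_{i\in I}X_i$, where the $X_i$
are nonempty subsets of $X$ and $|X_i|\geq 2$ for $|I|$ many $i$.

\begin{lemma}
\label{bernstein}
\begin{enumerate}
\item {\rm (Bernstein)} Let $\kappa$ be an infinite cardinal and let $\cY$ be
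  a family of at most $\kappa$ sets, each of size $\kappa$. Then some
  function $\pi:\bigcup\cY\longrightarrow\kappa$ maps every member of $\cY$
  onto $\kappa$.
\item Let $I$ be infinite and let $X,Z$ be nonempty sets of size at most
  $2^{|I|}$. Then some function $\pi:{}^IX\longrightarrow Z$ maps every wide
  box onto $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad List the pairs $(Y,\xi)\in\cY\times\kappa$ in order type at most
$\kappa$. For each of them pick a point of $Y$ not picked before and send it
to $\xi$.

(2)\quad Every wide box includes a wide box with $|X_i|\leq 2$ for all $i$.
There are at most $2^{|I|}$ boxes of the latter kind and each has size
$2^{|I|}$. Apply (1) and compose with a map of $2^{|I|}$ onto $Z$.
\end{proof}

\begin{definition}
Let $\theta$ be an infinite regular cardinal. A {\em fresh
$\theta$--sequence\/} is a new function from $\theta$ into the ordinals whose
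proper initial segments all belong to $\bV$.
\end{definition}

If a generic extension contains a new $\lambda$--sequence of ordinals, then
it contains a fresh $\theta$--sequence for some $\theta\leq\lambda$. Indeed,
take a new sequence of the least possible length $\theta$. Its proper initial
segments can be coded by ordinals using a well ordering from $\bV$, so the
minimality implies that $\theta$ is regular in $\bV$.

Suppose that $\name{x}_i$ is a $\bbQ_i$--name for a fresh $\theta$--sequence
(for $i\in I$). For $p\in\prod_{i\in I}\bbQ_i$, $i\in I$ and $k<\theta$ let
\[X(p,i,k)=\{s\in\bV:\mbox{ some $q\geq p(i)$ forces }\name{x}_i\rest
k=s\}.\]

\begin{observation}
\label{values}
\begin{enumerate}
\item Each $X(p,i,k)$ is nonempty. There is $g_p(i)<\theta$ such that
  $|X(p,i,k)|\geq 2$ whenever $g_p(i)\leq k<\theta$.
\item If $I'\subseteq I$ and $s_i\in X(p,i,k_i)$ for $i\in I'$, then some
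  $q\geq p$ forces $\name{x}_i\rest k_i=s_i$ for all $i\in I'$. In
  particular, the sequence $\langle\name{x}_i\rest k:i\in I'\rangle$ is
  forced to be in $\bV$.
\end{enumerate}
\end{observation}

\begin{proof}
For $k\leq k'$, every member of $X(p,i,k)$ extends to a member of
$X(p,i,k')$. If all these sets were singletons, then $p(i)$ would force
$\name{x}_i\in\bV$. Clause (2) holds because the support is full.
\end{proof}

The next lemma uses the well known parity coloring.

\begin{lemma}
\label{binary}
If each $\bbQ_i$ (for $i<\omega_1$) adds a fresh $\theta$--sequence, then
$\prod_{i<\omega_1}\bbQ_i$ adds a fresh $\theta$--sequence with values in
$2$.
\end{lemma}

\begin{proof}
Let $p^*$ be the weakest condition and let
$Y_k=\prod_{i<\omega_1}X(p^*,i,k)$ for $k<\theta$. Choose a representative
in each class of $Y_k$ modulo finite differences. For $\bar s\in Y_k$ let
$b_k(\bar s)\in 2$ be the parity of the number of coordinates at which $\bar
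s$ differs from its representative. Put
\[\name{z}(k)=b_k\big(\langle\name{x}_i\rest k:i<\omega_1\rangle\big).\]
The sequence $\name{z}\rest k$ is computed in $\bV$ from
$\langle\name{x}_i\rest k:i<\omega_1\rangle$, so it is forced to be in $\bV$.

It remains to show that no condition $p$ decides all values of $\name{z}$.
There is $k<\theta$ with $g_p(i)\leq k$ for infinitely many $i$. (If
$\theta=\omega$ use the pigeonhole principle, and otherwise use the
regularity of $\theta$.) Take $\bar s\in\prod_{i<\omega_1}X(p,i,k)$ and
choose $i$ such that $g_p(i)\leq k$ and $\bar s$ agrees with its
representative at $i$. Replacing $s_i$ by another member of $X(p,i,k)$
changes the value of $b_k$. By Observation \ref{values}(2), $p$ does not
decide $\name{z}(k)$.
\end{proof}

An uncountable $\lambda$ is the union of $\lambda$ disjoint sets of size
$\aleph_1$. So in a product of $\lambda$ forcing notions which add fresh
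$\theta$--sequences we may regroup the factors and {\em assume that the
$\name{x}_i$ have values in $2$}. We do this from now on.

Two cases of Theorem \ref{main} need only counting.

\begin{proposition}
\label{short}
Let $\theta<\lambda$ be infinite cardinals, $\theta$ regular. If each
$\bbQ_i$ (for $i<\lambda$) adds a fresh $\theta$--sequence, then
$\prod_{i<\lambda}\bbQ_i$ collapses $2^\lambda$ to $\theta$.
\end{proposition}

\begin{proof}
Let $I\subseteq\lambda$ have regular cardinality $\mu>\theta$. By Lemma
\ref{bernstein}(2) there is
$\pi_I:{}^I({}^{<\theta}2)\longrightarrow 2^\mu$ mapping every wide box onto
$2^\mu$. For $k<\theta$ let
\[\name{y}_I(k)=\pi_I\big(\langle\name{x}_i\rest k:i\in I\rangle\big).\]
For each condition $p$ there is $k$ such that $g_p(i)=k$ for $\mu$ many $i\in
I$, and then $\prod_{i\in I}X(p,i,k)$ is a wide box. Therefore
\begin{enumerate}
\item[$(*)_I$] for every $p$ there is $k<\theta$ such that $\name{y}_I(k)$
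  can be forced to take any given value below $2^\mu$ by strengthening $p$ on
  $I$ only.
\end{enumerate}
In particular $2^\mu$ is collapsed to $\theta$. This finishes the proof if
$\lambda$ is regular.

If $\lambda$ is singular, choose disjoint sets $I_\xi\subseteq\lambda$ (for
$\xi<\cf(\lambda)$) whose cardinalities $\mu_\xi>\theta$ are regular and
cofinal in $\lambda$. For $f\in{}^{\cf(\lambda)}\theta$ let
$\name{\Phi}(f)=\langle\name{y}_{I_\xi}(f(\xi)):\xi<\cf(\lambda)\rangle$.
Applying all the statements $(*)_{I_\xi}$ at once, we see that the range of
$\name{\Phi}$ is forced to include the ground model set
$\prod_{\xi<\cf(\lambda)}2^{\mu_\xi}$, which has size $2^\lambda$. The domain
of $\name{\Phi}$ has size at most $2^\mu$ for
$\mu=(\theta+\cf(\lambda))^+<\lambda$, and we already know that $2^\mu$ is
collapsed to $\theta$.
\end{proof}

\begin{proposition}
\label{arithmetic}
Let $\lambda$ be regular and uncountable. If each $\bbQ_i$ (for $i<\lambda$)
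adds a fresh $\lambda$--sequence, then $\prod_{i<\lambda}\bbQ_i$ collapses
$2^\mu$ to $\lambda$ for every infinite $\mu<\lambda$.
\end{proposition}

\begin{proof}
For $\mu\leq\beta<\lambda$ let
$\pi_\beta:{}^\beta({}^\beta 2)\longrightarrow 2^\mu$ map every wide box onto
$2^\mu$. Given $p$, choose such a $\beta$ closed under $g_p$. Then
$\prod_{i<\beta}X(p,i,\beta)$ is a wide box. By density, the function
$\beta\mapsto\pi_\beta(\langle\name{x}_i\rest\beta:i<\beta\rangle)$ is forced
to be onto $2^\mu$.
\end{proof}

\subsection{The tree forcings}
In this subsection $\lambda^{<\lambda}=\lambda$ is uncountable.

\begin{definition}
[See {\cite[Definition 2.18]{RoSh:1001}}]
\label{trees}
Let $\bar E=\langle E_t:t\in{}^{<\lambda}\lambda\rangle$, where each $E_t$ is
a $({<}\lambda)$--complete filter on $\lambda$, possibly principal, which
contains no singleton.
\begin{enumerate}
\item {\bf A condition} in $\bbQ^{2,\bar E}$ is a nonempty tree
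  $T\subseteq{}^{<\lambda}\lambda$ such that
  \begin{enumerate}
  \item[(a)] $T$ is closed under unions of chains of length ${<}\lambda$,
  \item[(b)] for each $t\in T$, the set $\suc_T(t)$ is a singleton or belongs
    to $E_t$,
  \item[(c)] for each branch $b$ of $T$, the set
    $C_T(b)=\{\alpha<\lambda:b\rest\alpha\mbox{ splits in }T\}$ is a club.
  \end{enumerate}
  {\bf The order} is reverse inclusion. The shortest splitting node of $T$ is
  $\mrot(T)$.
\item The forcing notion $\bbQ^{3,\bar E}$ consists of those
  $T\in\bbQ^{2,\bar E}$ for which $C_T(b)$ does not depend on $b$. We then
  write $C_T$ for this club.
\item A {\em tree forcing of type $\ell\in\{2,3\}$\/} is a forcing notion
  $\bbQ^{\ell,\bar E}$, or the part of it above one of its conditions.
\end{enumerate}
\end{definition}

In \cite{RoSh:1001} the club $C_T$ in (2) consists of limit ordinals; such
conditions are dense. If all $E_t$ are the club filter, then $\bbQ^{2,\bar
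E}$ is the club Miller forcing $\bbQ^2_\lambda$. If they are all generated by
the set $\{0,1\}$, then the part of $\bbQ^{2,\bar E}$ above
${}^{<\lambda}2$ is Kanamori's $\lambda$--Sacks forcing. Every tree forcing
adds a fresh $\lambda$--sequence, namely the union $\name{\eta}$ of the roots
of the trees in the generic filter.

For conditions $T,T'$ and $\delta<\lambda$ we write $T\leq_\delta T'$ if
$T'\subseteq T$ and the two trees have the same nodes of length $\delta$ and
the same splitting nodes of length $\delta$. This implies $T\leq_\alpha T'$
for all $\alpha\leq\delta$. The following facts are standard; compare
\cite[Section 2.2]{RoSh:1001}.

\begin{lemma}
\label{facts}
Let $\bbQ$ be a tree forcing.
\begin{enumerate}
\item Let $\langle T_\alpha:\alpha<\gamma\rangle$ be an increasing sequence
  in $\bbQ$, where $0<\gamma<\lambda$, and let
  $T=\bigcap_{\alpha<\gamma}T_\alpha$. Then $T\in\bbQ$, a node of $T$ splits
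  in $T$ if and only if it splits in every $T_\alpha$, and
  $\mrot(T)=\bigcup_{\alpha<\gamma}\mrot(T_\alpha)$. If the sequence is
  $\leq_\delta$--increasing, then $T_0\leq_\delta T$.
\item Let $\langle T_\delta:\delta_0\leq\delta<\lambda\rangle$ be a sequence
  in $\bbQ$ with intersections at limits and with $T_\delta\leq_\delta
  T_{\delta+1}$. Then its intersection is in $\bbQ$.
\item Let $T\in\bbQ$ and let $A$ be a set of nodes of $T$ of length $\delta$.
  If $\bbQ$ is of type $3$, assume that $|A|=1$. For $t\in A$ let $S_t\geq T$
  have root $t$. Then there is $T'\geq_\delta T$ with $(T')_t=S_t$ for all
  $t\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad For $t\in T$, the sets $\suc_{T_\alpha}(t)$ either all belong to
$E_t$ or are eventually one fixed singleton. This gives \ref{trees}(1)(b) and
the description of the splitting nodes. Hence
$C_T(b)=\bigcap_{\alpha<\gamma}C_{T_\alpha}(b)$ is a club for each branch $b$
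of $T$, and in type $3$ it does not depend on $b$. For $\beta\geq\alpha$ the
root of $T_\beta$ splits in $T_\alpha$. Since the splitting levels along a
branch are closed, the union of the roots splits in every $T_\alpha$, and so
in $T$. No shorter node splits in every $T_\alpha$. The last assertion
follows from the description of the splitting nodes.

(2)\quad Let $T$ be the intersection. By (1) we have $T_\delta\leq_\delta
T_\varepsilon$ whenever $\delta\leq\varepsilon$. So for $\delta\geq\delta_0$
the nodes of $T$ of length at most $\delta$ are those of $T_\delta$. A node
of length $\delta$ has the same successors in $T$ as in $T_{\delta+1}$, and
therefore it splits in $T$ if and only if it splits in $T_\delta$. For a
branch $b$ of $T$ we get
\[C_T(b)\cap(\delta+1)=C_{T_\delta}(b)\cap(\delta+1).\]
Thus $C_T(b)$ is closed, and in type $3$ it does not depend on $b$. It is
unbounded because, by (1), it contains every limit $\delta>\delta_0$ which
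belongs to $C_{T_\alpha}(b)$ for all $\alpha\in[\delta_0,\delta)$.

(3)\quad Replace the part of $T$ above each $t\in A$ by the corresponding
part of $S_t$. In type $2$ this is enough. In type $3$, with $A=\{t\}$, we
have $\delta\in C_{S_t}\subseteq C_T$. Above the other nodes of length
$\delta$, thin out $T$ by keeping only the least successor at each level
$\alpha>\delta$ outside $C_{S_t}$. The resulting tree splits exactly at the
levels in $(C_T\cap\delta)\cup C_{S_t}$.
\end{proof}

\section{Writing on intervals without diamonds}
In this section we assume the following.

\begin{context}
\label{context}
\begin{enumerate}
\item $\lambda^{<\lambda}=\lambda$ is uncountable and $\Dl_\lambda$ fails.
\item $c:{}^{<\lambda}2\longrightarrow\lambda$ is one-to-one.
\item $\cS$ is the set of all sequences $\bar s=\langle s_n:n<\omega\rangle$
  of members of ${}^{<\lambda}2$ of a common length, called $\lh(\bar s)$.
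  Thus $|\cS|=\lambda$. Restrictions and unions of such sequences are taken
  term by term.
\item $F:\cS\longrightarrow\lambda$ is given by $F(\bar
  s)=\sup_{n<\omega}c(s_n)$.
\end{enumerate}
\end{context}

\begin{observation}
\label{rho}
There is an infinite cardinal $\rho<\lambda$ with $\rho^{\aleph_0}=\lambda$.
\end{observation}

\begin{proof}
Otherwise, for each $\delta<\lambda$, the set $\cP_\delta$ of those members
of ${}^\delta 2$ which are unions of countably many sequences $t$ with
$c(t)<\delta$ has size ${<}\lambda$. For $z\in{}^\lambda 2$ we have
$z\rest\delta\in\cP_\delta$ whenever $\cf(\delta)=\omega$ and $\delta$ is
closed under $\alpha\mapsto c(z\rest\alpha)$. This would give $\Dl_\lambda$.
\end{proof}

Fix such a $\rho$; for $\lambda=\omega_1$ it is $\aleph_0$. Note that
$2^\mu=\lambda$ whenever $\rho\leq\mu<\lambda$.

An {\em $\omega$--limit\/} of a club $C$ is the supremum of a strictly
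increasing $\omega$--sequence from $C$. The next lemma says that the one
function $F$, applied to initial segments of a suitable sequence, points
forward into any given club.

\begin{lemma}
\label{pointer}
Let $C\subseteq\lambda$ be a club and $m\in{}^\lambda 2$. There are a
sequence $\bar z=\langle z_n:n<\omega\rangle$ in ${}^\lambda 2$ with $z_0=m$
and a club $D\subseteq C$ such that for every $\alpha\in D$,
\[\alpha<F(\bar z\rest\alpha)\in D\quad\mbox{ and }\quad F(\bar
z\rest\alpha)\mbox{ is an $\omega$--limit of }C.\]
\end{lemma}

\begin{proof}
Put $z_0=m$ and $C_0=C$. Given $z_n$ and a club $C_n$, let $g_n(\alpha)$ be
the least member of $C_n$ above both $\alpha$ and $c(z_n\rest\alpha)$. The
sets
\[\{s\in{}^\alpha 2: c(s)\leq g_n(\alpha)\}\qquad(\alpha<\lambda)\]
have size ${<}\lambda$, and they do not witness $\Dl_\lambda$. So there are
$z_{n+1}\in{}^\lambda 2$ and a club $C_{n+1}\subseteq C_n$ such that
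$c(z_{n+1}\rest\alpha)>g_n(\alpha)$ for all $\alpha\in C_{n+1}$.

Let $D=\bigcap_{n<\omega}C_n$ and $\alpha\in D$. For every $n$ we have
\[c(z_n\rest\alpha)<g_n(\alpha)<c(z_{n+1}\rest\alpha).\]
Hence $F(\bar z\rest\alpha)$ is the supremum of the strictly increasing
sequence $\langle g_n(\alpha):n<\omega\rangle$. The terms of this sequence
are above $\alpha$, and from the $n$th one on they lie in $C_n$. So the
supremum lies in every $C_n$ and it is an $\omega$--limit of $C_0$.
\end{proof}

We now isolate the property of a forcing notion which turns Lemma
\ref{pointer} into a collapse. It says that a condition can leave a message
in each interval of a sufficiently coarse partition of $\lambda$. To read a
message one has to know both ends of its interval.

\begin{definition}
\label{writes}
\begin{enumerate}
\item Let $C\subseteq\lambda$ be a club. A sequence
  $\langle\alpha_\xi:\xi<\lambda\rangle$ of members of $C$ is {\em
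  $C$--sparse\/} if it is strictly increasing and continuous and each
  $\alpha_{\xi+1}$ is an $\omega$--limit of $C$.
\item A forcing notion $\bbP$ {\em writes on intervals\/} if there are
  $\bbP$--names $\name{b}_{\alpha,\beta}$ for ordinals below $\lambda$ (for
  $\alpha<\beta<\lambda$) such that for each $p\in\bbP$ some club $C$
  satisfies:
  \begin{enumerate}
  \item[$(\circledast)$] for every $C$--sparse sequence
    $\langle\alpha_\xi:\xi<\lambda\rangle$ and every $v\in{}^\lambda\lambda$
    there is $q\geq p$ forcing
    $\name{b}_{\alpha_\xi,\alpha_{\xi+1}}=v(\xi)$ for all $\xi<\lambda$.
  \end{enumerate}
\end{enumerate}
\end{definition}

\begin{theorem}
\label{decode}
If $\bbP$ writes on intervals, then $\bbP$ collapses $2^\lambda$ to
$\lambda$.
\end{theorem}

\begin{proof}
Fix a bijection $e:\lambda\longrightarrow\cS$. In a generic extension, let
$b_{\alpha,\beta}$ be the value of $\name{b}_{\alpha,\beta}$; the objects
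$\cS$, $F$ and $e$ keep their meaning from $\bV$. For $\bar s\in\cS$ we try
to define $\bar s^\xi\in\cS$ by induction on $\xi<\lambda$.
\begin{enumerate}
\item[$(\boxplus)_1$] $\bar s^0=\bar s$.
\item[$(\boxplus)_2$] Let $\alpha=\lh(\bar s^\xi)$ and $\beta=F(\bar s^\xi)$.
  If $\alpha<\beta$, and $e(b_{\alpha,\beta})$ has length $\beta$ and extends
  $\bar s^\xi$, then $\bar s^{\xi+1}=e(b_{\alpha,\beta})$.
\item[$(\boxplus)_3$] For a limit $\xi$ we put $\bar
  s^\xi=\bigcup_{\zeta<\xi}\bar s^\zeta$, if this union belongs to $\cS$.
\end{enumerate}
If the construction never breaks down, let
$\Psi(\bar s)=\bigcup_{\xi<\lambda}s^\xi_0$. Since $\cS$ has size $\lambda$,
it is enough to show that every $m\in{}^\lambda 2$ of the ground model is
forced to be a value of $\Psi$.

Work in $\bV$ and fix $m$ and $p\in\bbP$. Let $C$ satisfy $(\circledast)$ for
$p$, and let $\bar z,D$ be given by Lemma \ref{pointer} for $C$ and $m$.
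Define
\[\alpha_0=\min(D),\qquad\alpha_{\xi+1}=F(\bar z\rest\alpha_\xi),\]
taking suprema at limits. By induction all $\alpha_\xi$ lie in $D$, and so
the sequence is $C$--sparse. Let $q\geq p$ force that
\[\name{b}_{\alpha_\xi,\alpha_{\xi+1}}=e^{-1}(\bar z\rest\alpha_{\xi+1})
\quad\mbox{ for all }\xi<\lambda.\]
In an extension by a generic filter containing $q$, start the construction
from $\bar s=\bar z\rest\alpha_0$. If $\bar s^\xi=\bar z\rest\alpha_\xi$,
then in $(\boxplus)_2$ we have $(\alpha,\beta)=(\alpha_\xi,\alpha_{\xi+1})$,
so $\bar s^{\xi+1}=\bar z\rest\alpha_{\xi+1}$. At a limit $\xi$ the union is
$\bar z\rest\alpha_\xi\in\cS$. Hence $\Psi(\bar z\rest\alpha_0)=z_0=m$.
\end{proof}

\begin{proposition}
\label{productwrites}
If each $\bbQ_i$ (for $i<\lambda$) adds a fresh $\lambda$--sequence, then
$\prod_{i<\lambda}\bbQ_i$ writes on intervals.
\end{proposition}

\begin{proof}
As agreed after Lemma \ref{binary}, the fresh sequences $\name{x}_i$ have
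values in $2$. If $\alpha+\rho\leq\beta<\lambda$, then both ${}^\beta 2$ and
${}^{[\alpha,\beta)}2$ have size $\lambda$. So Lemma \ref{bernstein}(2) gives
a function
$\pi_{\alpha,\beta}:{}^{[\alpha,\beta)}({}^\beta 2)\longrightarrow\lambda$
which maps every wide box onto $\lambda$. Put
\[\name{b}_{\alpha,\beta}=\pi_{\alpha,\beta}
\big(\langle\name{x}_i\rest\beta:\alpha\leq i<\beta\rangle\big).\]
For the other pairs $\alpha<\beta$ put $\name{b}_{\alpha,\beta}=0$.

Given $p$, let $C$ be the club of those $\delta<\lambda$ for which
$g_p(i)\leq\delta$ and $i+\rho\leq\delta$ for all $i<\delta$. Let
$\langle\alpha_\xi:\xi<\lambda\rangle$ be $C$--sparse and
$v\in{}^\lambda\lambda$. For each $\xi$ the box
\[\prod_{\alpha_\xi\leq i<\alpha_{\xi+1}}X(p,i,\alpha_{\xi+1})\]
is wide, so it has a member which $\pi_{\alpha_\xi,\alpha_{\xi+1}}$ maps to
$v(\xi)$. The intervals $[\alpha_\xi,\alpha_{\xi+1})$ are disjoint. By
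Observation \ref{values}(2), one condition $q\geq p$ realizes all the chosen
members.
\end{proof}

\begin{definition}
\label{fan}
A {\em fan\/} is a system $\langle t_\sigma:\sigma\in{}^{<\omega}\rho\rangle$
of members of ${}^{<\lambda}\lambda$ such that, for each $\sigma$, the
sequences $t_{\sigma\conc\langle i\rangle}$ (for $i<\rho$) are pairwise
incomparable proper extensions of $t_\sigma$. Its {\em limits\/} are the
sequences $t_f=\bigcup_{n<\omega}t_{f\rest n}$ for $f\in{}^\omega\rho$.
\end{definition}

Different $f$ give different limits, so a fan has $\rho^{\aleph_0}=\lambda$
limits. There are at most $\lambda^\rho=\lambda$ fans.

\begin{proposition}
\label{threewrites}
Every tree forcing of type $3$ writes on intervals.
\end{proposition}

\begin{proof}
By Lemma \ref{bernstein}(1) there is
$\pi:{}^{<\lambda}\lambda\longrightarrow\lambda$ which maps the set of limits
of each fan onto $\lambda$. Put
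$\name{b}_{\alpha,\beta}=\pi(\name{\eta}\rest\beta)$.

Given a condition $T$, let $C$ be the club of those $\delta\in C_T$ for which
$|C_T\cap[\alpha,\delta)|\geq\rho$ for all $\alpha<\delta$. If $\delta\in C$,
then every node of $T$ of length ${<}\delta$ has at least $\rho$ extensions
of length $\delta$ in $T$: follow one branch through the node and leave it at
different splitting levels.

Let $\langle\alpha_\xi:\xi<\lambda\rangle$ be $C$--sparse and
$v\in{}^\lambda\lambda$. Fix $\xi$ and a node $t\in T$ of length
$\alpha_\xi+1$. Choose $\alpha_\xi<\gamma_0<\gamma_1<\ldots$ in $C$ with
supremum $\alpha_{\xi+1}$. By the previous paragraph there is a fan of nodes
of $T$ extending $t$ with $\lh(t_\sigma)=\gamma_{\lh(\sigma)}$. Its limits
belong to $T$. So we may choose $u_\xi(t)\in T$ such that
\[t\vtl u_\xi(t),\qquad\lh(u_\xi(t))=\alpha_{\xi+1},\qquad
\pi(u_\xi(t))=v(\xi).\]
Let $T'$ consist of those $s\in T$ which are comparable with
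$u_\xi(s\rest(\alpha_\xi+1))$ for every $\xi$ with $\alpha_\xi<\lh(s)$. This
tree is closed under unions of chains of length ${<}\lambda$. At the levels
below $\alpha_0$ and at the levels $\alpha_\xi$ its nodes have the same
successors as in $T$. At all other levels they have exactly one successor.
Thus $T'$ is a condition with
$C_{T'}=(C_T\cap\alpha_0)\cup\{\alpha_\xi:\xi<\lambda\}$, and it forces
$\name{b}_{\alpha_\xi,\alpha_{\xi+1}}=v(\xi)$ for all $\xi$.
\end{proof}

\section{The product theorems}
We first prove the positive part of Theorem \ref{classification}. At a stage
of a fusion we have to take care of several possible tuples of roots. With
$\Dl_\lambda$ there are few enough of them to be treated one after another.
Without it, a short product can treat $\lambda$ tuples at once, provided that
no two of them share a node at any coordinate.

\begin{theorem}
\label{positive}
Assume that $\lambda^{<\lambda}=\lambda$ is uncountable, and let $\bbP$ be
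the $\lambda$--support product of tree forcings $\bbQ_j$ (for $j\in J$).
Suppose that $\Dl_\lambda$ holds, or that $|J|<\lambda$ and all $\bbQ_j$ are
of type $2$. Then $\bbP$ is $\lambda$--proper.
\end{theorem}

\begin{proof}
We may assume $J\neq\emptyset$. By {\sc Case 1} we mean that $\Dl_\lambda$
holds. In {\sc Case 2} it fails, so $|J|<\lambda$, all factors are of type
$2$, and we have the cardinal $\rho$ of Observation \ref{rho}. By Lemma
\ref{facts}(1), increasing sequences in $\bbP$ of length ${<}\lambda$ have
least upper bounds, obtained by intersecting at each coordinate. We use these
bounds at the limit stages of all constructions.

Let $N\prec(\cH(\chi),\in)$ have size $\lambda$, with
${}^{<\lambda}N\subseteq N$ and $\lambda,\bbP,\langle\bbQ_j:j\in
J\rangle\in N$. Then $\lambda\subseteq N$, so every member of $N$ of size at
most $\lambda$ is a subset of $N$. Let $p\in\bbP\cap N$ and let
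$\langle\cI_\alpha:\alpha<\lambda\rangle$ list the open dense subsets of
$\bbP$ which belong to $N$. Write $J\cap N$ as the union of an increasing
continuous sequence $\langle a_\delta:\delta<\lambda\rangle$ of sets of size
${<}\lambda$. In Case 2 let $a_\delta=J$ for all $\delta$.

A {\em $\delta$--tuple\/} is a sequence $\bar t=\langle t_j:j\in
a_\delta\rangle$ of members of ${}^\delta\lambda$. A condition $r$ is {\em
good for\/} this $\delta$--tuple if
\[r\in\bigcap_{\alpha<\delta}\cI_\alpha\quad\mbox{ and }\quad
\mrot(r(j))=t_j\mbox{ for all }j\in a_\delta.\]
Each $\delta$--tuple belongs to $N$, and so does the set of conditions good
for it.

\begin{claim}
\label{guess}
There are sets $\cF_\delta\in N$ of $\delta$--tuples (for $\delta<\lambda$)
such that:
\begin{enumerate}
\item[(a)] in Case 1 we have $|\cF_\delta|<\lambda$, and in Case 2 any two
  members of $\cF_\delta$ differ at every coordinate;
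\item[(b)] for all $r\in\bbP$ and $\alpha^*<\lambda$ there are
  $\delta>\alpha^*$ and $r'\geq r$ such that $r'$ is good for a member of
  $\cF_\delta$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
{\sc Case 1.}\quad Let $\langle\cP_\delta:\delta<\lambda\rangle$ witness
$\Dl_\lambda$. Fix a bijection $h$ from $(J\cap
N)\times\lambda\times\lambda$ onto $\lambda$. For club many $\delta$ it maps
$a_\delta\times\delta\times\delta$ onto $\delta$. For these $\delta$ let
$\cF_\delta$ consist of the $\delta$--tuples $\bar t$ with values below
$\delta$ for which the characteristic function of
$\{h(j,\alpha,t_j(\alpha)):j\in a_\delta,\ \alpha<\delta\}$ is in
$\cP_\delta$. For the other $\delta$ let $\cF_\delta=\emptyset$. Then
$|\cF_\delta|<\lambda$, so $\cF_\delta\in N$, and
\begin{enumerate}
\item[$(\odot)$] for each sequence $\langle b_j:j\in J\cap N\rangle$ in
  ${}^\lambda\lambda$ there are stationarily many $\delta$ with $\langle
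  b_j\rest\delta:j\in a_\delta\rangle\in\cF_\delta$.
\end{enumerate}

Given $r$, build an increasing continuous sequence $\langle
r_\alpha:\alpha<\lambda\rangle$ such that $r_0=r$,
$r_{\alpha+1}\in\cI_\alpha$, and $\lh(\mrot(r_{\alpha+1}(j)))>\alpha$ for
$j\in a_\alpha$. For $j\in J\cap N$ let
$b_j=\bigcup_{\alpha<\lambda}\mrot(r_\alpha(j))$. For club many limit
$\delta$, all the roots $\mrot(r_\alpha(j))$ with $\alpha<\delta$ and $j\in
a_\alpha$ are shorter than $\delta$. For such $\delta$, Lemma \ref{facts}(1)
shows that $r_\delta$ is good for $\langle b_j\rest\delta:j\in
a_\delta\rangle$. Now (b) follows from $(\odot)$.
\medskip

{\sc Case 2.}\quad A {\em $J$--fan of height $\delta$\/} is a sequence of
fans $\langle t^j_\sigma:\sigma\in{}^{<\omega}\rho\rangle$, one for each
$j\in J$, all of whose limits have length $\delta$. Its {\em limit tuples\/}
are $\langle t^j_f:j\in J\rangle$ for $f\in{}^\omega\rho$. There are
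$\lambda$ of them and any two differ at every coordinate.

List the $J$--fans of height $\delta$ in order type at most $\lambda$. From
each of them pick a limit tuple which differs at every coordinate from all
the tuples picked earlier. This is possible because an earlier tuple and a
coordinate together exclude at most one $f$, so fewer than $\lambda$ are
excluded in all. Let $\cF_\delta$ be the set of the tuples picked. By
elementarity we may take $\cF_\delta\in N$.

Given $r$ and $\alpha^*$, choose conditions $r_\sigma$ (for
$\sigma\in{}^{<\omega}\rho$) and ordinals
$\alpha^*<\delta_0<\delta_1<\ldots<\lambda$ so that $r_{\langle\rangle}=r$
and, whenever $\lh(\sigma)=n$,
\begin{enumerate}
\item[$(\otimes)_1$] $r_\sigma\leq r_{\sigma\conc\langle
  i\rangle}\in\bigcap_{\alpha<\delta_n}\cI_\alpha$ for all $i<\rho$,
\item[$(\otimes)_2$] for each $j\in J$, the roots of the trees
  $r_{\sigma\conc\langle i\rangle}(j)$ (for $i<\rho$) are pairwise
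  incomparable, and their lengths lie in $[\delta_n,\delta_{n+1})$.
\end{enumerate}
To do this, pick $\rho$ pairwise incomparable nodes of length at least
$\delta_n$ in each tree $r_\sigma(j)$. Restrict every coordinate to its $i$th
node and then extend into $\bigcap_{\alpha<\delta_n}\cI_\alpha$. Fewer than
$\lambda$ roots arise at this step, so some $\delta_{n+1}$ bounds their
lengths.

The roots now form a $J$--fan of height $\delta=\sup_n\delta_n$. Let $f$ give
a limit tuple of it which belongs to $\cF_\delta$. By Lemma \ref{facts}(1),
the least upper bound of $\langle r_{f\rest n}:n<\omega\rangle$ is good for
this tuple.
\end{proof}

Next we build an increasing continuous sequence $\langle
p_\delta:\delta<\lambda\rangle$ in $\bbP\cap N$ with $p_0=p$ such that
\begin{enumerate}
\item[$(\boxtimes)_1$] $p_\delta(j)\leq_\delta p_{\delta+1}(j)$ for all $j\in
  a_\delta$,
\item[$(\boxtimes)_2$] if $r'\geq p_{\delta+1}$ is good for some $\bar
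  t\in\cF_\delta$, then $r'$ is stronger than a member of
  $N\cap\bigcap_{\alpha<\delta}\cI_\alpha$.
\end{enumerate}
The limit stages stay in $N$ because ${}^{<\lambda}N\subseteq N$. Suppose
that $p_\delta$ is given.

In Case 1 we go through the members of $\cF_\delta$ one at a time, starting
with $p_\delta$. Let $p'\in N$ be the current condition when we reach $\bar
t$. If no extension of $p'$ is good for $\bar t$, we keep $p'$. Otherwise we
pick such an extension $r_{\bar t}\in N$ and replace $p'$ by a condition
$p''\in N$ such that
\begin{itemize}
\item $p''(j)=r_{\bar t}(j)$ for $j\notin a_\delta$,
\item $p'(j)\leq_\delta p''(j)$ and $(p''(j))_{t_j}=r_{\bar t}(j)$ for $j\in
  a_\delta$.
\end{itemize}
This is possible by Lemma \ref{facts}(3). After fewer than $\lambda$ steps we
arrive at $p_{\delta+1}$, and $(\boxtimes)_1$ holds by Lemma \ref{facts}(1).

In Case 2 we work inside $N$ and treat all tuples at once. For each $\bar
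t\in\cF_\delta$ we pick $r_{\bar t}\geq p_\delta$ good for $\bar t$, if there
is one. Since $\bar t\in N$, also $r_{\bar t}\in N$. For each $j$, different
tuples $\bar t$ have different nodes $t_j$. So Lemma \ref{facts}(3) gives
$p_{\delta+1}(j)\geq_\delta p_\delta(j)$ with
$(p_{\delta+1}(j))_{t_j}=r_{\bar t}(j)$ whenever $r_{\bar t}$ is defined.

To check $(\boxtimes)_2$ in either case, let $r'\geq p_{\delta+1}$ be good
for $\bar t\in\cF_\delta$. Then $r'$ witnesses that $r_{\bar t}$ was defined.
For $j\in a_\delta$ the tree $r'(j)$ has root $t_j$, so
\[r'(j)\subseteq(p_{\delta+1}(j))_{t_j}\subseteq r_{\bar t}(j).\]
For $j\notin a_\delta$ we have $r'(j)\subseteq p_{\delta+1}(j)\subseteq
r_{\bar t}(j)$. Hence $r'\geq r_{\bar t}$, as required.

Finally let $q(j)=\bigcap_{\delta<\lambda}p_\delta(j)$. The supports of all
$p_\delta$ are included in $J\cap N$, and each $j\in J\cap N$ belongs to
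$a_\delta$ for all large $\delta$. So $q\in\bbP$ by $(\boxtimes)_1$ and Lemma
\ref{facts}(2), and $q\geq p$. Let $r\geq q$ and $\alpha^*<\lambda$. By Claim
\ref{guess}(b) and $(\boxtimes)_2$, some extension of $r$ is stronger than a
member of $\cI_{\alpha^*}\cap N$. Thus $\cI_{\alpha^*}\cap N$ is predense
above $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
If $\lambda$ is a limit cardinal, then each factor adds a fresh
$\lambda$--sequence, and we apply Proposition \ref{productwrites} and Theorem
\ref{decode}.

Let $\lambda$ be a successor cardinal. Any condition has an extension $p$
such that each $p(i)$ forces the existence of a fresh $\theta_i$--sequence,
for some regular $\theta_i\leq\lambda$. There are fewer than $\lambda$
cardinals up to $\lambda$, so for some $\theta$ the set
$I=\{i<\lambda:\theta_i=\theta\}$ has size $\lambda$. Consider the product,
over $i\in I$, of the parts of $\bbQ_i$ above $p(i)$. It collapses
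$2^\lambda$ to $\lambda$, by Proposition \ref{short} if $\theta<\lambda$, and
by Proposition \ref{productwrites} and Theorem \ref{decode} if
$\theta=\lambda$. Hence $p$ forces the collapse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then $\lambda^{<\lambda}=\lambda$, and by Theorem \ref{positive}
the $\lambda$--Sacks forcing witnesses (b). Clearly (b) implies (c).

Now assume (b), or assume (c) and let $\lambda$ be a successor cardinal. We
first find a regular $\theta\leq\lambda$ and $\lambda$ forcing notions, each
adding a fresh $\theta$--sequence, whose product preserves $\lambda^+$. Under
(b), take copies of the part of $\bbQ$ above a condition which forces the
existence of a fresh $\theta$--sequence. Under (c), pass to a subproduct
above a condition as in the previous proof.

Proposition \ref{short} shows that $\theta=\lambda$, so $\lambda$ is regular.
Proposition \ref{arithmetic} then shows that $2^\mu\leq\lambda$ for all
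$\mu<\lambda$, so $\lambda^{<\lambda}=\lambda$. If $\Dl_\lambda$ failed, then
by Proposition \ref{productwrites} and Theorem \ref{decode} the product would
collapse $2^\lambda$ to $\lambda$. So (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Cases (i) and (ii) are covered by Theorem \ref{positive}. Otherwise
$\Dl_\lambda$ fails, and $\bbP$ has at least $\lambda$ factors or a factor of
type $3$. By Proposition \ref{productwrites} or Proposition
\ref{threewrites}, respectively, $\bbP$ adds a generic filter for a forcing
notion which writes on intervals. Apply Theorem \ref{decode}.
\end{proof}

\begin{corollary}
\label{levy}
Assume that $\lambda^{<\lambda}=\lambda$ is uncountable and $\Dl_\lambda$
fails. If $\bbQ$ is a tree forcing, then $\bbQ^\lambda$ is equivalent to the
L\'evy collapse ${\rm Col}(\lambda,2^\lambda)$. If $\bbQ$ is of type $3$,
then so is $\bbQ$ itself.
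\end{corollary}

\begin{proof}
We use the following fact \cite[Theorem 14.1]{Cu10}. Suppose that a
separative $({<}\lambda)$--complete forcing notion has size $\mu\geq\lambda$,
has an antichain of size $\mu$ above every condition, and collapses $\mu$ to
$\lambda$. Then it is equivalent to ${\rm Col}(\lambda,\mu)$.

Our forcing notions are $({<}\lambda)$--complete, have size at most
$2^\lambda$, and collapse $2^\lambda$ to $\lambda$. They are separative,
since $(T)_t$ is incompatible with $T'$ whenever $t\in T\setminus T'$.
Suppose that all antichains above some condition had size less than
$2^\lambda$. As $\cf(2^\lambda)>\lambda$, this condition would force the
range of the collapsing function to be covered by a ground model set of size
less than $2^\lambda$, which is absurd.
\end{proof}

\begin{remark}
\label{source}
By \cite[Proposition 3.9(b)]{RoSh:1001}, the forcing notions $\bbQ^{3,\bar
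E}$ are purely sequentially$^+$ proper over semi diamonds, whether or not a
diamond exists. By \cite[Theorem 4.1 and Proposition 3.8(6)]{RoSh:1001},
their $\lambda$--support iterations are $\lambda$--proper if one does.
Corollary \ref{levy} shows that at $\omega_1$ the diamond cannot be replaced
by CH in this conclusion, even for iterations of length one.
\end{remark}

\end{document}
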